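\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SF}{\mathbb S}
\newcommand{\So}{\mathcal R}
\newcommand{\Cw}{\mathcal C_w}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[A criterion for the $*$-logarithm]{A Complete Existence Criterion for the $*$-Logarithm of Slice Regular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30G35; secondary 15A16, 32Q56, 33B10}
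\keywords{Slice regular functions, $*$-exponential, $*$-logarithm, $*$-roots, exponential factorization.}

\begin{abstract}
We determine which never vanishing slice regular functions $g$, on an arbitrary circular domain of the quaternions, have a $*$-logarithm. If $g$ is not slice preserving, its vector part singles out a surface $\Sigma$ in the domain, and the $*$-logarithms of $g$ correspond bijectively to the continuous pointwise logarithms of $g|_\Sigma$ which commute with the variable. On slice contractible domains the criterion amounts to comparing integers attached to the non-real isolated zeroes of the vector part, and these integers can be prescribed at will. In particular, the existence theorem of Altavilla and de Fabritiis holds without its finiteness, convexity and sliceness hypotheses. We also obtain a criterion for $*$-roots, and we prove that every finite $*$-product of $*$-exponentials is a $*$-product of two, while the $*$-exponentials themselves are nowhere dense.
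\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a circular domain of the quaternions $\HH$ and let $g$ be a never vanishing slice regular function on $\Omega$. Our purpose is to decide, with no further hypothesis on $\Omega$ or on $g$, whether the equation
\begin{equation}\label{exp}
\exp_*(f)=g,\qquad\text{where}\quad \exp_*(f)=\sum_{n\ge0}\frac{f^{*n}}{n!},
\end{equation}
has a slice regular solution $f$, that is, whether $g$ has a \emph{$*$-logarithm}.

The operator $\exp_*$ goes back to Colombo, Sabadini and Struppa~\cite{CSS}, and its algebraic properties were worked out in~\cite{AdFexp}. Equation~\eqref{exp} was studied independently by Altavilla and de Fabritiis~\cite{AdF} and by Gentili, Prezelj and Vlacci~\cite{GPV}. Both papers look for solutions on slice contractible domains, where one can normalize $g=g_0+g_v$ so that $g^s\equiv1$, and both find that the difficulty lies in the non-real isolated zeroes of $g_v$. If there are none, a $*$-logarithm exists. If there are some, it is necessary that $g$ take the same value $\pm1$ at all of them, and that this value be $1$ when $\Omega$ meets $\R$~\cite{AdF}.

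The main theorem of~\cite{AdF} (Theorem 6.19) produces a $*$-logarithm when $\Omega$ is the unit ball $\mathbb B$, the space $\HH$ or a solid torus, under the following hypotheses: those zeroes are finitely many; $g_0=1$ at each of them; they lie in one component $\mathcal U$ of $\Omega\setminus g_0^{-1}((-\infty,-1])$; the semislices of $\mathcal U$ are convex; and $\mathcal U$ meets $\R$ if $\Omega$ does. In~\cite[Theorem 1.1(c)]{GPV} the function $g_0$ is required to omit $(-\infty,-1]$ altogether; the case of a single zero in a domain without real points is also treated there. Later, Altavilla and Mongodi~\cite{AMroots,AMexp} showed that the powers and the exponential of $\HH\otimes\C$ are covering maps away from two quadrics, and obtained $*$-roots and $*$-logarithms of functions with never vanishing vector part. To our knowledge, no necessary and sufficient condition was available in general, even on $\mathbb B$.

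We describe our results following the order of the sections.

In Section~\ref{prelim} we fix the notation and write $g_v=\alpha w$, where $\alpha$ is slice preserving and $w$ has no real or spherical zeroes. The zeroes of $w$ are called the \emph{residual zeroes} of $g_v$. When $g_v^s\not\equiv0$, they are the non-real isolated zeroes of $g_v$, including those hidden in a spherical zero (see Remark~\ref{hidden}).

Section~\ref{surface} introduces the \emph{spectral surface}
\[
\Sigma=\{q\in\Omega\,|\,q\,w(q)=w(q)\,q\}.
\]
The reason why~\eqref{exp} is not a lifting problem on $\Omega$ is that $\exp_*(f)\ne\exp\circ f$ in general. We show that the two functions do agree on $\Sigma$ whenever $f$ commutes with $g$. In Section~\ref{general} we prove that nothing is lost by restricting to $\Sigma$.

\begin{theorem}\label{A}
Let $\Omega$ be any circular domain and let $g$ be a never vanishing slice regular function on $\Omega$ which is not slice preserving. Then $f\mapsto f|_\Sigma$ is a bijection from the set of $*$-logarithms of $g$ onto the set of continuous maps $\ell:\Sigma\to\HH$ such that
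\[
e^{\ell(q)}=g(q)\quad\text{and}\quad q\,\ell(q)=\ell(q)\,q\qquad\text{for all }q\in\Sigma.
\]
If $\Omega$ meets $\R$, the second condition follows from the first, so that $g$ has a $*$-logarithm if and only if $g|_\Sigma$ has a continuous logarithm.
\end{theorem}

Theorem~\ref{winding} restates the criterion in terms of winding numbers and gives its analogue for $*$-roots. The elementary slice preserving case is Proposition~\ref{scalar}.

In Section~\ref{contractible} we make the criterion explicit on slice contractible domains. Continuing $\frac1\pi\arccos g_0$ from a base point to a residual zero, along an \emph{arbitrary} path which avoids the other ones, we reach an integer, the \emph{index} of that zero (Definition~\ref{index}).

\begin{theorem}\label{B}
Let $\Omega$ be slice contractible and let $g$ be slice regular on $\Omega$, with $g^s\equiv1$ and $g_v^s\not\equiv0$.

\noindent$\bullet$ If $\Omega$ is a slice domain, $g$ has a $*$-logarithm if and only if its indices are all equal and even.

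\noindent$\bullet$ If $\Omega$ is a product domain, $g$ has a $*$-logarithm if and only if its indices are all equal.
\end{theorem}

The necessary condition of~\cite{AdF} is the reduction modulo $2$ of this statement. It is sufficient when there is one residual zero, but not when there are two (Example~\ref{two}). The sufficient conditions of~\cite{AdF} and~\cite[Theorem 1.1(c)]{GPV} are special cases of Corollary~\ref{onecomponent}.

Section~\ref{sharp} shows that all the obstructions occur. In particular, for a given $w$ and suitable paths, every family of integers is the family of indices of some $g$.

Section~\ref{factor} deals with what can be said when~\eqref{exp} has no solution.

\begin{theorem}\label{C}
Let $\Omega$ be any circular domain. For a never vanishing slice regular function $g$ on $\Omega$ the following are equivalent:
\begin{enumerate}
\item $g$ is a finite $*$-product of $*$-exponentials;
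\item $g^s$ has a slice preserving logarithm;
\item $g=\exp_*(f_1)*\exp_*(f_2)$ for some slice regular $f_1,f_2$.
\end{enumerate}
They always hold if $\Omega$ is slice contractible. On no circular domain can two factors be replaced by one.
\end{theorem}

On product domains, Theorem~\ref{C} is a translation of the theorem of Kutzschebauch and Studer~\cite{KS} on holomorphic $2\times2$ matrices. The new case is that of slice domains, where the factors must satisfy a reality condition. We follow their strategy of factoring into two matrices with zero trace.

\section{Preliminary results}\label{prelim}

We use the language of stem functions~\cite{GP}; see~\cite{GSS} for the general theory. Let $\SF=\{I\in\HH\,|\,I^2=-1\}$ and $\C_I=\R+I\R$. Let $\HH_\C=\HH\oplus\imath\HH$ be the complexification of $\HH$, with centre $\C=\R\oplus\imath\R$ and conjugation $\overline{u+\imath v}=u-\imath v$. We write its elements as
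\[
A=A_0+A_v=A_0+A_1i+A_2j+A_3k,\qquad A_0,\dots,A_3\in\C,
\]
and set $A^s=A_0^2+A_1^2+A_2^2+A_3^2$. The map $A\mapsto A^s$ is multiplicative, and $A$ is invertible if and only if $A^s\neq0$. Elements with $A_0=0$ are called vectors. They multiply by the rule $VV'=-\langle V,V'\rangle+V\wedge V'$, where the scalar and cross products are extended $\C$-bilinearly. Hence $V^2=-V^s$ and, for a vector $V\ne0$,
\begin{equation}\label{comm}
\begin{aligned}
AV=VA&\iff A\in\C+\C V,\\
AV=-VA&\iff A_0=0\text{ and }\langle A,V\rangle=0.
\end{aligned}
\end{equation}
For $I\in\SF$ we define $\phi_I:\HH_\C\to\HH$ by $\phi_I(u+\imath v)=u+Iv$. It maps $\C$ isomorphically onto $\C_I$, and
\begin{equation}\label{phi}
\phi_I(cA)=\phi_I(c)\phi_I(A)\quad(c\in\C),\qquad \phi_{-I}(\overline A)=\phi_I(A).
\end{equation}

\begin{remark}\label{null}
If $A=u+\imath v\neq0$, then $A^s=|u|^2-|v|^2+2\imath\langle u,v\rangle$. So $\phi_I(A)=0$ for some $I\in\SF$ if and only if $A^s=0$. In that case $I=-uv^{-1}$ is unique and depends continuously on $A$.
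\end{remark}

A \emph{circular domain} is a domain of the form $\Omega=\{\phi_I(z)\,|\,z\in D,\ I\in\SF\}$, where $D\subset\C$ is open and invariant under conjugation. It is called \emph{slice} if it meets $\R$, and \emph{product} otherwise. The set $D^+=\{x+\imath y\in D\,|\,y\ge0\}$ is connected. We denote by $P$ the component of $D$ containing it: thus $P=D$ in the slice case and $P=D^+$ in the product case. The domain $\Omega$ is \emph{slice contractible} if $P$ is simply connected.

For $F:D\to\HH_\C$ put $F^\#(z)=\overline{F(\bar z)}$; we call $F$ a \emph{stem function} if $F^\#=F$. A function $f:\Omega\to\HH$ is \emph{slice regular} if $f\circ\phi_I=\phi_I\circ F$ for all $I\in\SF$, for a holomorphic stem function $F$. The functions $f*g$, $f_0$, $f_v$, $f^s$ and $\exp_*(f)$ have stems $FG$, $F_0$, $F_v$, $F^s$ and $e^F$, and $(e^F)^s=e^{2F_0}$. We write $\So(\Omega)$ for the algebra of slice regular functions and $\So_\R(\Omega)$ for its centre, which consists of the \emph{slice preserving} functions, those with $\C$-valued stem. Stems are denoted by capital letters, except that we often keep the same letter for a slice preserving function and its stem. By Remark~\ref{null}, $g$ belongs to the set $\So^*(\Omega)$ of never vanishing functions if and only if $G^s$ has no zeroes.

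The \emph{winding numbers} of a continuous function with values in $\C\setminus\{0\}$ are the winding numbers around $0$ of the images of the loops in its domain.

\begin{proposition}\label{scalar}
For $g\in\So_\R(\Omega)\cap\So^*(\Omega)$ the following are equivalent: $g$ has a $*$-logarithm; the winding numbers of $G$ vanish; $g=\pm e^h$ with $h\in\So_\R(\Omega)$. The plus sign can be taken if $\Omega$ is product or if $g>0$ on $\Omega\cap\R$.
\end{proposition}

\begin{proof}
If $G=e^F$, then $G^2=e^{2F_0}$, so the winding numbers vanish. If they vanish, $G$ and $-G$ have holomorphic logarithms on $P$. In the product case we extend a logarithm of $G$ to $D$ by reflection. In the slice case one of $\pm G$ is positive on a real interval, and the logarithm which is real there is a stem function. Finally, $-e^h=\exp_*(h+\pi i)$.
\end{proof}

The next factorization is used in~\cite{AdF,GPV}. We include a proof since we need it on all circular domains.

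\begin{lemma}\label{reduced}
Let $g\in\So(\Omega)\setminus\So_\R(\Omega)$. Then $g_v=\alpha w$, where $\alpha\in\So_\R(\Omega)$, $w=w_v\in\So(\Omega)$ and $W(z)\neq0$ for all $z\in D$. The function $w$ is unique up to a never vanishing slice preserving factor, and the centralizer of $g$ in $\So(\Omega)$ is
\[
\Cw=\{a+bw\,|\,a,b\in\So_\R(\Omega)\}.
\]
\end{lemma}

\begin{proof}
We need a holomorphic stem function $\alpha:D\to\C$ whose order at each point is the least of the orders of $G_1,G_2,G_3$. This divisor is invariant under conjugation. By the Weierstrass theorem, its part in the open upper half-plane is the divisor of a holomorphic function $\alpha_1$ on $D$. Its real part is the divisor of a Weierstrass product $\alpha_2$ on $\C\setminus(\R\setminus D)$, whose factors can be taken with real coefficients because the zeroes and the boundary points are real. Then $\alpha=\alpha_1\alpha_1^\#\alpha_2$ works, and uniqueness is clear.

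If $f$ commutes with $g$, then $F$ commutes with $W$, so $F_v=bW$ by~\eqref{comm}. Locally $b=F_m/W_m$ for some $m$ with $W_m\ne0$, hence $b$ is a holomorphic stem function. The converse is obvious.
\end{proof}

\begin{definition}
A function $w=w_v\in\So(\Omega)$ whose stem never takes the value $0$ is called \emph{reduced}. We set
\[
Z=\{z\in D\,|\,W^s(z)=0\},\qquad Z^+=Z\cap D^+ .
\]
In the situation of Lemma~\ref{reduced}, the zeroes of $w$ are the \emph{residual zeroes} of $g_v$.
\end{definition}

\begin{remark}\label{hidden}
Since $W^s>0$ on $D\cap\R$, the set $Z$ has no real points. By Remark~\ref{null}, $w$ has exactly one zero on each sphere $\{\phi_I(p)\,|\,I\in\SF\}$ with $p\in Z^+$, and no other zeroes. Either $w^s\equiv0$, which forces $\Omega$ to be product, or $Z$ is closed and discrete in $D$. In the second case, the residual zeroes at which $\alpha\ne0$ are exactly the non-real isolated points of the zero set of $g_v$, and the others lie on spherical zeroes of $g_v$. The proofs in~\cite{AdF} treat both kinds as non-real isolated zeroes, and we read the statements of that paper accordingly.
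\end{remark}

\section{Behavior of the $*$-exponential on the spectral surface}\label{surface}

In this section $w$ is a fixed reduced function. Identifying $\HH_\C$ with the $2\times2$ complex matrices, we consider the curve of eigenvalues of $W$. Over $D\setminus Z$ it is essentially the pull-back of the double covering used in~\cite{AMroots,AMexp}; for us it is important to keep the points over $Z$.

\begin{definition}
We set
\[
X=\{(z,\eta)\in D\times\C\,|\,\eta^2=-W^s(z)\},\qquad \sigma(z,\eta)=(\bar z,\bar\eta).
\]
A function $L:X\to\C$ is \emph{symmetric} if it is continuous and $L\circ\sigma=\overline L$. To $f=a+bw\in\Cw$ we associate the symmetric function
\[
\widehat f(z,\eta)=a(z)+b(z)\eta .
\]
\end{definition}

The space $X$ is locally path connected. Indeed it is $D\times\{0\}$ if $w^s\equiv0$; otherwise it is a double covering over $D\setminus Z$, and near a point over $Z$ it has equation $\eta^2=\zeta^m$ in a suitable local coordinate $\zeta$. If $w^s\not\equiv0$, then $\widehat f$ determines $f$. In all cases
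\begin{equation}\label{norm}
\widehat f(z,\eta)\,\widehat f(z,-\eta)=F^s(z).
\end{equation}
For an entire function $E(t)=\sum c_nt^n$ with real coefficients, put $E_*(f)=\sum c_nf^{*n}$. If $(z,\eta)\in X$, the map $c+dW(z)\mapsto c+d\eta$ is an algebra homomorphism $\C+\C W(z)\to\C$. Therefore
\begin{equation}\label{calculus}
\widehat{E_*(f)}=E\circ\widehat f\qquad\text{for all }f\in\Cw .
\end{equation}

We now identify the quotient of $X$ by $\sigma$ with the spectral surface $\Sigma$. For $\xi=(z,\eta)\in X$ we have $W(z)-\eta\ne0$ and $(W(z)-\eta)^s=0$. By Remark~\ref{null} there is a unique $I(\xi)\in\SF$, depending continuously on $\xi$, such that
\begin{equation}\label{Ixi}
\phi_{I(\xi)}(W(z))=\phi_{I(\xi)}(\eta).
\end{equation}
We define $\Pi:X\to\Omega$ by $\Pi(\xi)=\phi_{I(\xi)}(z)$.

\begin{proposition}\label{dictionary}
The map $\Pi$ induces a homeomorphism from $X/\sigma$ onto $\Sigma$. The formula
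\[
L_\Sigma(\Pi(\xi))=\phi_{I(\xi)}(L(\xi))
\]
defines a bijection $L\mapsto L_\Sigma$ from the symmetric functions on $X$ onto the continuous maps $\ell:\Sigma\to\HH$ such that $q\ell(q)=\ell(q)q$ for all $q$. Moreover $(e^L)_\Sigma=\exp\circ L_\Sigma$, and $(\widehat f\,)_\Sigma=f|_\Sigma$ for $f\in\Cw$. In particular $\exp_*(f)=\exp\circ f$ on $\Sigma$ for all $f\in\Cw$.
\end{proposition}

\begin{proof}
By~\eqref{Ixi}, both $\Pi(\xi)$ and $w(\Pi(\xi))$ lie in $\C_{I(\xi)}$, so $\Pi(X)\subset\Sigma$. By~\eqref{phi} we have $I(\sigma\xi)=-I(\xi)$ and $\Pi\circ\sigma=\Pi$.

Let $q\in\Sigma$. The quaternions $q$ and $w(q)$ commute, and they are not both real, because $w$ takes non-zero imaginary values at real points. Thus they lie in a common $\C_I$, with $I$ unique up to sign. For either sign write $q=\phi_I(z)$ and $w(q)=\phi_I(\eta)$ with $z,\eta\in\C$. Then $\phi_I(W(z)-\eta)=0$, so $(z,\eta)\in X$ and $I(z,\eta)=I$. Hence $\Pi^{-1}(q)$ is exactly one orbit of $\sigma$. The map $\Pi:X\to\Omega$ is proper, since the preimage of a compact set is closed and lies over a compact subset of $D$. It is therefore a closed map, and the first assertion follows.

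By~\eqref{phi}, $L_\Sigma$ is well defined. It is continuous, it commutes with the variable, and it determines $L$. Conversely, given $\ell$, we have $\ell(\Pi(\xi))\in\C_{I(\xi)}$ whenever $\xi$ lies over a non-real point. Such $\xi$ are dense in $X$, so this holds for all $\xi$. Then $\ell(\Pi(\xi))=\phi_{I(\xi)}(L(\xi))$ defines a symmetric function $L$ with $L_\Sigma=\ell$. The remaining identities follow from~\eqref{phi}, \eqref{Ixi} and~\eqref{calculus}.
\end{proof}

For instance, if $w\equiv I\in\SF$ then $\Sigma=\Omega\cap\C_I$. So $\Sigma$ is a substitute for the preserved slice when there is none.

\section{Existence and uniqueness results on circular domains}\label{general}

\begin{assumption}
Until Corollary~\ref{divisible}, $g=g_0+\alpha w\in\So^*(\Omega)\setminus\So_\R(\Omega)$ is written as in Lemma~\ref{reduced}.
\end{assumption}

By~\eqref{norm}, $\widehat g$ has no zeroes. The following lemma shows that continuity on $X$ is enough to recover a slice regular solution, however singular $X$ may be.

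\begin{lemma}\label{lifting}
Let $E$ be an entire function with real coefficients and let $L$ be a symmetric function such that $E\circ L=\widehat g$ and $E'\circ L$ has no zeroes. Then there is a unique $f\in\Cw$ with $\widehat f=L$ and $E_*(f)=g$.
\end{lemma}

\begin{proof}
Notice that $E$ is locally biholomorphic at each value of $L$. If $w^s\equiv0$, then $W^2=0$ and $E_*(a+bw)=E(a)+E'(a)bw$. The function $a=L(\cdot,0)$ is holomorphic because $E(a)=G_0$, and we must, and can, take $b=\alpha/E'(a)$.

Let $w^s\not\equiv0$. For $z\in D\setminus Z$ choose $\eta$ with $(z,\eta)\in X$ and put $L_\pm=L(z,\pm\eta)$. The condition $\widehat f=L$ forces
\begin{equation}\label{ab}
a(z)=\frac{L_++L_-}2,\qquad b(z)=\frac{L_+-L_-}{2\eta}.
\end{equation}
These expressions do not depend on the sign of $\eta$ and define stem functions on $D\setminus Z$. They are holomorphic, since $\eta$ is locally a holomorphic function of $z$ and $E(L_\pm)=G_0\pm\alpha\eta$. Let $Q$ be the entire function on $\C^2$ with $E(s)-E(t)=(s-t)Q(s,t)$. Then
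\[
b\,Q(L_+,L_-)=\frac{E(L_+)-E(L_-)}{2\eta}=\alpha .
\]
As $z\to p\in Z$, both $L_+$ and $L_-$ tend to $L(p,0)$, so $Q(L_+,L_-)\to E'(L(p,0))\neq0$. Thus $a$ and $b$ are bounded near $p$ and extend holomorphically to $D$. For $f=a+bw$ we have $\widehat f=L$ on $X$ by continuity, and $E_*(f)=g$ by~\eqref{calculus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
A $*$-logarithm of $g$ commutes with $g$, hence lies in $\Cw$. By~\eqref{calculus} and Lemma~\ref{lifting}, $f\mapsto\widehat f$ is a bijection from the $*$-logarithms of $g$ onto the symmetric functions $L$ with $e^L=\widehat g$. Proposition~\ref{dictionary} gives the first assertion.

Now let $\Omega$ be slice and let $\ell:\Sigma\to\HH$ be continuous with $e^{\ell(q)}=g(q)$. Then $\ell(q)$ commutes with $g(q)$. If $q=\Pi(\xi)$ and $\widehat g(\xi)\notin\R$, then $g(q)\in\C_{I(\xi)}\setminus\R$, so $\ell(q)\in\C_{I(\xi)}$ commutes with $q$. It remains to see that such $\xi$ are dense. Otherwise $\widehat g$, being holomorphic over $D\setminus Z$, equals a real constant $c$ on an open subset of $X$. By~\eqref{norm}, $(G-c)^s$ vanishes on an open set, hence on the connected set $D$. At real points $(G-c)^s=|g-c|^2$, so $g\equiv c$, contrary to our assumption.
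\end{proof}

\begin{remark}
Two symmetric logarithms of $\widehat g$ differ by a locally constant symmetric function with values in $2\pi\imath\Z$. So the $*$-logarithms of $g$, if there are any, are parametrized by $\Z^d$, where $d\in\{0,1,2\}$ is the number of pairs of components of $X$ exchanged by $\sigma$. This accounts for the uniqueness results in~\cite[Section 5]{AdF} for functions which are not slice preserving.
\end{remark}

We turn the criterion into numerical conditions. Let $\gamma:[0,1]\to X$ be a path with $\gamma(1)=\sigma(\gamma(0))$ and let $\vartheta$ be a continuous argument of $\widehat g\circ\gamma$. The values of $\widehat g$ at the endpoints are conjugate, so $(\vartheta(0)+\vartheta(1))/2\pi$ is an integer, and its parity does not depend on the choice of $\vartheta$. We say that $g$ satisfies the \emph{parity condition} if this integer is even for all such paths. On product domains there are no such paths, and the condition is empty.

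\begin{theorem}\label{winding}
Let $\Omega$ be any circular domain and $g\in\So^*(\Omega)\setminus\So_\R(\Omega)$.
\begin{enumerate}
\item The function $g$ has a $*$-logarithm if and only if the winding numbers of $\widehat g$ vanish and the parity condition holds.
\item Given $n\geq 1$, there is $f\in\So(\Omega)$ with $f^{*n}=g$ if and only if the winding numbers of $\widehat g$ are multiples of $n$ and, when $n$ is even, the parity condition holds.
\end{enumerate}
\end{theorem}

\begin{proof}
A $*$-root of $g$ also lies in $\Cw$. By~\eqref{calculus} and Lemma~\ref{lifting}, with $E(t)=e^t$ or $E(t)=t^n$, we have to decide when $\widehat g$ has a symmetric logarithm $L$ or a symmetric $n$-th root $R$. By covering space theory, the conditions on the winding numbers are equivalent to the existence of a continuous one.

The parity condition is necessary. In (1), take $\vartheta=\operatorname{Im}L\circ\gamma$, for which $\vartheta(0)+\vartheta(1)=0$. In (2), take $\vartheta=n\vartheta'$, where $\vartheta'$ is a continuous argument of $R\circ\gamma$; then $\vartheta(0)+\vartheta(1)\in2\pi n\Z$.

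Conversely, let $L$ or $R$ be a continuous solution. If $\sigma$ exchanges two components of $X$, we keep the solution on one of them and redefine it on the other by symmetry. On an invariant component, choose a path $\gamma$ from a point to its image under $\sigma$, take $\vartheta$ as above and write $\vartheta(0)+\vartheta(1)=2\pi\kappa$. The functions $L-\overline{L\circ\sigma}$ and $R/\overline{R\circ\sigma}$ have discrete range, so they are constant on the component. Evaluating at $\gamma(0)$, we find that they equal $2\pi\imath\kappa$ and $e^{2\pi\imath\kappa/n}$ respectively. In (1), $\kappa$ is even and $L-\pi\imath\kappa$ is a symmetric logarithm there. In (2), there is $m\in\Z$ with $2m\equiv\kappa\pmod n$, and $e^{-2\pi\imath m/n}R$ is a symmetric root there.
\end{proof}

\begin{corollary}\label{divisible}
On any circular domain, $g\in\So^*(\Omega)$ has a $*$-logarithm if and only if it has a $*$-root of order $2^m$ for every $m\geq1$.
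\end{corollary}

\begin{proof}
If $g=\exp_*(f)$, take $\exp_*(2^{-m}f)$. The converse follows from Theorem~\ref{winding} if $g\notin\So_\R(\Omega)$. If $g\in\So_\R(\Omega)$ and $f^{*n}=g$, then $G^2=(F^s)^n$; so the winding numbers of $G$ vanish and Proposition~\ref{scalar} applies.
\end{proof}

\section{Existence results on slice contractible domains}\label{contractible}

Let $\Omega$ be slice contractible and $g\in\So^*(\Omega)$. By Proposition~\ref{scalar}, $g^s=e^{2h}$ with $h\in\So_\R(\Omega)$, and replacing $g$ with $e^{-h}g$ we may suppose $g^s\equiv1$. If $g_v^s\equiv0$, then $g$ has a $*$-logarithm, as is known from~\cite{AdF,GPV}: either Proposition~\ref{scalar} applies, or $\Omega$ is product, $X=D\times\{0\}$ and Theorem~\ref{winding} applies. The remaining case is that of Theorem~\ref{B}.

\begin{definition}\label{index}
Let $w$ be reduced with $w^s\not\equiv0$, and let $g=g_0+\alpha w\in\Cw$ satisfy $g^s\equiv1$. Consider the equations
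\begin{equation}\label{cossin}
\rho^2=W^s(z),\qquad\cos\theta=G_0(z),\qquad\sin\theta=\alpha(z)\rho .
\end{equation}
Given the first one, the other two amount to $e^{\imath\theta}=\widehat g(z,\imath\rho)$, because $G_0^2+\alpha^2W^s=1$. Fix a solution $y_0=(z_0,\rho_0,\theta_0)$ with $z_0\in P\setminus Z$, taking $z_0$ real if $\Omega$ is slice. For each $p\in Z^+$ choose a path $\gamma_p:[0,1]\to P$ from $z_0$ to $p$ with $\gamma_p([0,1))\cap Z=\emptyset$. There is a unique continuous solution $(\gamma_p(t),\rho(t),\theta(t))$, $t\in[0,1]$, of~\eqref{cossin} starting at $y_0$. Since $\rho(1)=0$, the number
\[
n_p=\theta(1)/\pi
\]
is an integer. We call it the \emph{index} of $g$ at $p$, or at the corresponding zero of $w$.
\end{definition}

Notice that $G_0(p)=(-1)^{n_p}$. The indices depend on the choices made, but Theorem~\ref{B} holds for every choice. In particular the paths may cross, and the loops they define need not generate $\pi_1(P\setminus Z)$.

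\begin{proof}[Proof of Theorem~\ref{B}]
Suppose $g=\exp_*(a+bw)$. Then $e^{2a}=1$, so $a=\pi\imath m$ on $P$ for some $m\in\Z$, and $m=0$ if $\Omega$ is slice. By~\eqref{calculus}, along $\gamma_p$ we have $\theta=\pi m+b\rho+2\pi m'$, where $m'\in\Z$ is determined by $y_0$. Hence $n_p=m+2m'$ for all $p$.

Conversely, suppose that all the indices equal $n$, with $n$ even if $\Omega$ is slice. On a product domain $-1$ has a slice preserving logarithm. So in both cases we may replace $g$ with $(-1)^ng$ and $\theta_0$ with $\theta_0-n\pi$, and assume $n=0$. If $\Omega$ is slice, then $z_0,\rho_0,\theta_0$ are real, and the conjugate of the solution along $\gamma_p$ is the solution along $\gamma_{\bar p}:=\overline{\gamma_p}$. Thus for every $p\in Z\cap P$ we have a path $\gamma_p$ at the end of which $\theta=0$.

Let $Y$ be the set of solutions $(z,\rho,\theta)$ of~\eqref{cossin} with $z\in P\setminus Z$. It is a covering space of $P\setminus Z$. The maps
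\[
r(z,\rho,\theta)=(z,-\rho,-\theta),\qquad\tau(z,\rho,\theta)=(z,\rho,\theta+2\pi)
\]
generate an infinite dihedral group $\Gamma$ of deck transformations, which acts simply transitively on the fibres. Lifting loops from $y_0$ gives a homomorphism $\pi_1(P\setminus Z,z_0)\to\Gamma$. We claim that its image $M$ is contained in $\{1,r\}$.

For $p\in Z\cap P$ we have $\widehat g(p,0)=1$. Choose a disc $\Delta_p\subset P$ centred at $p$, containing no other point of $Z$, over which $\re\widehat g>0$. Call a point of $Y$ over $\Delta_p\setminus\{p\}$ \emph{principal} if $|\re\theta|<\pi/2$. Each fibre contains exactly two principal points, exchanged by $r$, and they form an open and closed subset of the part of $Y$ over $\Delta_p\setminus\{p\}$. Since $\theta$ tends to $0$ along $\gamma_p$, the lift of $\gamma_p$ is eventually principal. Let $\delta_p$ be the loop which follows $\gamma_p$ up to such a point, turns once around $p$ inside $\Delta_p$, and goes back along $\gamma_p$. Its image in $M$ is $1$ or $r$.

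Since $P$ is simply connected, van Kampen's theorem shows that $\pi_1(P\setminus Z,z_0)$ is generated by the conjugates of the $\delta_p$. This holds also when $Z$ is infinite, as a null-homotopy meets only finitely many of its points. So either $M$ is trivial, or $r\in M$ and $M$ is generated by the conjugates of $r$ \emph{in $M$}. In the second case write $M\cap\langle\tau\rangle=\langle\tau^d\rangle$ with $d\geq0$, so that $M=\langle r,\tau^d\rangle$. The conjugates of $r$ in $M$ are the elements $\tau^{2dm}r$, $m\in\Z$, and they generate $\langle r,\tau^{2d}\rangle$. This group equals $M$ only if $d=0$, which proves the claim.

Let $Y_0$ be the component of $Y$ containing $y_0$. By the claim, two points of $Y_0$ in the same fibre are equal or exchanged by $r$. Hence $b=\theta/\rho$, computed on $Y_0$, is a well defined holomorphic function on $P\setminus Z$. Over $\Delta_p\setminus\{p\}$ every fibre of $Y_0$ contains a principal point, and so consists of principal points. Thus $\theta\to0$ as $z\to p$, and $b=\alpha\,\theta/\sin\theta$ stays bounded. So $b$ extends holomorphically to $P$. If $\Omega$ is slice, $b$ is real on a real interval around $z_0$, hence it is a stem function; if $\Omega$ is product, we extend it to $D$ by reflection. For $f=bw$ we have $\widehat f(z,\pm\imath\rho)=\pm\imath\theta$, so $e^{\widehat f}=\widehat g$ and $\exp_*(f)=g$.
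\end{proof}

\begin{corollary}\label{onecomponent}
Let $\Omega$ be slice contractible and let $g\in\So(\Omega)$ satisfy $g^s\equiv1$. If the residual zeroes of $g_v$, finitely or infinitely many, all lie in one component $\mathcal U$ of $\Omega\setminus g_0^{-1}((-\infty,-1])$, then $g$ has a $*$-logarithm.
\end{corollary}

\begin{proof}
We may assume $g_v^s\not\equiv0$. The circular domain $\mathcal U$ corresponds to a connected, relatively open set $U\subset D^+$ containing $Z^+$. Fix a path in $P\setminus Z$ from $z_0$ to a point of $U\setminus Z$, and let $\gamma_p$ consist of this path followed by a path in $U$. Over $U$ we have $\cos\theta\notin(-\infty,-1]$, so $\re\theta$ is never an odd multiple of $\pi$. Along the second part of $\gamma_p$, therefore, $\theta$ stays in a strip $|\re\theta-2\pi m|<\pi$, with $m$ independent of $p$. Hence $n_p=2m$ for all $p$.
\end{proof}

\begin{corollary}
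Let $\Omega$ be slice contractible and let $g\in\So(\Omega)$ satisfy $g^s\equiv1$. If $g_v$ has exactly one residual zero $q_0$, then $g$ has a $*$-logarithm if and only if $\Omega$ is product or $g(q_0)=1$.
\end{corollary}

\begin{proof}
There is a single index $n_p$, and $g(q_0)=(-1)^{n_p}$.
\end{proof}

With two zeroes, the values of $g$ at them no longer decide.

\begin{example}\label{two}
On $\HH$ consider
\[
g=-\exp_*(qi)*\exp_*(qj)=-\cos^2q-\sin(q)\,w,\qquad w=\cos(q)(i+j)+\sin(q)k .
\]
Here $g^s\equiv1$ and $W^s=2-\sin^2z$. So $Z^+$ consists of the points
\[
p_m=\tfrac\pi2+m\pi+\imath\log(1+\sqrt2),\qquad m\in\Z,
\]
where $\sin p_m=(-1)^m\sqrt2$ and $G_0(p_m)=1$. Take $y_0=(0,\sqrt2,\pi)$, and let $\gamma_{p_m}$ run along the real axis and then vertically. On this path $\sin z\in[-\sqrt2,\sqrt2]$, and~\eqref{cossin} is solved by $\rho\geq0$ and $\theta=\pi+2\arcsin(\sin z/\sqrt2)$. Hence
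\[
n_{p_m}=1+(-1)^m .
\]
The disc $|z|<2$ contains $p_0$, $p_{-1}$ and their paths, and no other $p_m$. Therefore, on $\mathbb B$, the vector part of $q\mapsto g(2q)$ has exactly two non-real isolated zeroes, the function equals $1$ at both, and it has no $*$-logarithm.

On the other hand, $\exp_*(\pi w)$ has the same residual zeroes and the same values there. It also shows that the hypothesis of Corollary~\ref{onecomponent} is not necessary. Its real part has stem $\cos(\pi\rho)$, and any path from $p_{-1}$ to $p_0$ meets the imaginary axis, where $\rho^2\ge2$. So $|\re\rho|=1$ somewhere on the path, and there $\cos(\pi\rho)\in(-\infty,-1]$.
\end{example}

\section{Sharpness results}\label{sharp}

In this section $w$ is reduced and $w^s\not\equiv0$. The next lemma adapts Oka's classical argument for the second Cousin problem so as to respect the stem condition.

\begin{lemma}\label{oka}
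Let $\varepsilon\in\{1,-1\}$ and let $\Phi:D\to\HH_\C$ be a continuous stem function with invertible values, holomorphic near $Z$, such that $\Phi W=\varepsilon W\Phi$. Then there are continuous stem functions $a,b:D\to\C$ such that $e^{-(a+bW)}\Phi$ is holomorphic. If $\Phi^s\equiv1$, we can take $a=0$.
\end{lemma}

\begin{proof}
Call \emph{admissible} a function $B=a+bW$, with $a,b$ continuous and $\C$-valued on an open subset of $D$. Admissible functions commute with each other. If $B$ is admissible and $e^B$ is holomorphic, then $a$ and $b$ are holomorphic. Indeed, off $Z$ the functions $e^{a\pm b\eta}$ are holomorphic for a local branch $\eta$ of $\sqrt{-W^s}$; hence so are $a$ and $b$, and the points of $Z$ are removable by continuity.

Every $z_1\in D$ has a neighbourhood with an admissible $B$ such that $e^{-B}\Phi$ is holomorphic. If $z_1\in Z$, take $B=0$. Otherwise the function
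\[
\Psi=\tfrac12\bigl(\Phi(z_1)+\varepsilon W\Phi(z_1)W^{-1}\bigr)
\]
is holomorphic near $z_1$. It satisfies $\Psi(z_1)=\Phi(z_1)$ and, as $W^2$ is central, $\Psi W=\varepsilon W\Psi$. So $\Phi\Psi^{-1}$ commutes with $W$ and is close to $1$ near $z_1$. Its logarithm $B$, given by the usual power series, is admissible by~\eqref{comm}.

We obtain an open cover $\{U_\lambda\}$ of $D$ with such functions $B_\lambda$. On $U_\lambda\cap U_{\lambda'}$ the function $e^{B_\lambda-B_{\lambda'}}$ is holomorphic, hence so are the coefficients of $B_\lambda-B_{\lambda'}$. The additive Cousin problem is solvable on every open subset of $\C$. Thus $B_\lambda-B_{\lambda'}=C_\lambda-C_{\lambda'}$ with $C_\lambda$ admissible and holomorphic on $U_\lambda$. The functions $B_\lambda-C_\lambda$ glue to an admissible $B$ on $D$ with $e^{-B}\Phi$ holomorphic.

Now $e^{-B^\#}\Phi=(e^{-B}\Phi)^\#$ is holomorphic too, so $B-B^\#$ is holomorphic, and we may replace $B$ with the stem function $(B+B^\#)/2$. Finally, if $\Phi^s\equiv1$, then $e^{-2a}=(e^{-B}\Phi)^s$ is holomorphic, so $a$ is holomorphic and can be dropped.
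\end{proof}

As a consequence, on every circular domain, whatever winding numbers and parity are topologically possible in Theorem~\ref{winding} are attained by a slice regular function. Together with Lemma~\ref{lifting}, this is a counterpart for $\Cw$ of the Arens--Royden theorem on commutative Banach algebras~\cite{Roy}.

\begin{proposition}\label{realize}
For every symmetric function $\varphi:X\to\C\setminus\{0\}$ there are $g\in\Cw\cap\So^*(\Omega)$ and a symmetric function $\psi$ such that $\widehat g=\varphi e^\psi$.
\end{proposition}

\begin{proof}
Choose a locally finite family of disjoint closed discs in $D^+\setminus\R$, centred at the points of $Z^+$, so small that $\varphi$ has a continuous logarithm over each of them. Multiply these logarithms by cut-off functions of $z$, supported in the interiors of the discs and equal to $1$ near the centres. Extending by symmetry and by zero, we get a symmetric $\psi_1$ such that $L=\varphi e^{-\psi_1}$ equals $1$ over a neighbourhood of $Z$.

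Formulas~\eqref{ab}, applied to this $L$, give a continuous stem function $\Phi=a+bW$ equal to $1$ near $Z$, with $\Phi^s=L_+L_-\ne0$. By Lemma~\ref{oka}, $G=e^{-(a'+b'W)}\Phi$ is holomorphic for some continuous stem functions $a',b':D\to\C$. Then $\widehat g=\varphi\, e^{-\psi_1-a'-b'\eta}$.
\end{proof}

\begin{theorem}\label{allindices}
Let $\Omega$ be slice contractible. The point $z_0$ and the paths $\gamma_p$ can be chosen so that, for any $\rho_0$ with $\rho_0^2=W^s(z_0)$, every family of integers $(n_p)_{p\in Z^+}$ is the family of indices, for a suitable $\theta_0$, of some $g\in\Cw$ with $g^s\equiv1$.
\end{theorem}

\begin{proof}
By the Riemann mapping theorem we identify $P$ with a disc or with the plane, compatibly with conjugation if $\Omega$ is slice; lines and segments refer to this identification. As $Z$ is countable and has no real points, we can choose $z_0\in P\setminus Z$, real in the slice case, on no line through two points of $Z\cap P$. Let $\gamma_p$ be the segment from $z_0$ to $p$, and put
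\[
s_p=P\cap\{z_0+t(p-z_0)\,|\,t\ge1\},\qquad p\in Z\cap P .
\]
These slits are disjoint and closed in $P$. They form a locally finite family: if $s_p$ meets a compact set $K\subset P$, then $p$ lies in the convex hull of $K\cup\{z_0\}$. So $U=P\setminus\bigcup s_p$ is open and star-shaped, and $W^s$ has a holomorphic square root $\rho$ on $U$ with $\rho(z_0)=\rho_0$. In the slice case $\rho^\#=\rho$, and we set $n_{\bar p}=n_p$.

By Tietze's theorem there is a continuous $\vartheta:P\to\R$ equal to $\pi n_p$ on each $s_p$. In the slice case we arrange, by averaging, that $\vartheta(\bar z)=\vartheta(z)$. Define
\[
\varphi(z,\pm\imath\rho(z))=e^{\pm\imath\vartheta(z)}\quad(z\in U),\qquad\varphi(z,\eta)=(-1)^{n_p}\quad(z\in s_p),
\]
and extend $\varphi$ by symmetry in the product case. This is a symmetric function on $X$ with $\varphi(z,\eta)\varphi(z,-\eta)=1$.

Let $g$ and $\psi$ be given by Proposition~\ref{realize}. By~\eqref{norm}, the continuous stem function $h(z)=\frac12(\psi(z,\eta)+\psi(z,-\eta))$ satisfies $e^{2h}=G^s$, so it is holomorphic. Replacing $g$ with $e^{-h}g$ and $\psi$ with $\psi-h$, we get $g^s\equiv1$ and $\psi(p,0)=0$ for all $p\in Z$. Along $\gamma_p$ we can take $\theta=\vartheta(z)-\imath\psi(z,\imath\rho(z))$, which ends at $\pi n_p$.
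\end{proof}

Thus $N\geq1$ residual zeroes give $N-1$ independent integer obstructions to~\eqref{exp}, together with a sign if the domain is slice.

\section{Factorization results}\label{factor}

As in~\cite{KS}, we reduce Theorem~\ref{C} to finding a section of a bundle with fibre $\C\setminus\{0\}$. Here the section has to be real over the real axis, so we need the following standard fact in its form with boundary.

\begin{lemma}\label{section}
Let $S$ be a connected, non-compact surface with boundary, and consider a locally trivial bundle over $S$ with non-empty path connected fibre. Every continuous section over $\partial S$ extends continuously to $S$.
\end{lemma}

\begin{proof}
Triangulate $S$ and call two triangles adjacent if they share an edge. The resulting graph is connected, infinite and locally finite. Exhaust it by finite sets $\emptyset=K_0\subset K_1\subset\cdots$ whose complements have no finite components. For $m=0,1,\dots$ list the triangles of $K_{m+1}\setminus K_m$ by decreasing distance from the complement of $K_{m+1}$, the distance being measured in the complement of $K_m$. In this enumeration each triangle is adjacent to a later one.

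We extend the section one triangle at a time. The bundle is trivial over a triangle $T$, and when we reach $T$ the section is prescribed on a union of vertices and edges which omits the interior of at least one edge. We extend it over the other two edges, using that the fibre is path connected, and then over $T$, by retracting $T$ onto these two edges.
\end{proof}

\begin{proposition}\label{anticommuting}
Let $\Omega$ be any circular domain and let $w$ be reduced, with $w^s\not\equiv0$. There is $u\in\So(\Omega)$ such that $u^s\equiv1$ and $u*w=-w*u$.
\end{proposition}

\begin{proof}
For $z\in D$ let $\mathcal E_z$ be the set of vectors $V$ with $\langle V,W(z)\rangle=0$ and $V^s=1$. If $z\notin Z$, the scalar product is non-degenerate on the plane orthogonal to $W(z)$. Local orthonormal frames of these planes show that the $\mathcal E_z$ form a locally trivial bundle over $D\setminus Z$, with fibre $\{(s,t)\in\C^2\,|\,s^2+t^2=1\}\cong\C\setminus\{0\}$.

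For $p\in Z^+$ choose $e\in\{i,j,k\}$ with $\langle W(p),e\rangle\ne0$, and put $V=W\wedge e$. Then $V^s=W^s-\langle W,e\rangle^2$ does not vanish at $p$, so $V/\sqrt{V^s}$ is a holomorphic section of $\mathcal E$ near a closed disc $\Delta_p\subset D^+\setminus\R$ centred at $p$. We take these discs disjoint and forming a locally finite family. On each interval of $D\cap\R$ the function $W$ is a nowhere zero real vector, and we choose a continuous real unit vector orthogonal to it.

In this way we have a section over the boundary of $S=D^+\setminus\bigcup_p\operatorname{int}\Delta_p$. This is a connected surface with boundary. It is not compact, for otherwise there would be finitely many discs and $D$ would be compact. By Lemma~\ref{section} we obtain a continuous section $\Phi$ over $D^+$ which is holomorphic near $Z^+$ and $\HH$-valued on $D\cap\R$. By reflection it extends to a continuous stem function on $D$, with $\Phi^s\equiv1$ and $\Phi W=-W\Phi$. Lemma~\ref{oka} gives a holomorphic stem function $e^{-bW}\Phi$ with the same two properties.
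\end{proof}

The next statement will give the optimality of two factors. We endow $\So^*(\Omega)$ with the topology of locally uniform convergence, which is the same as locally uniform convergence of the stems.

\begin{proposition}\label{nowheredense}
Let $\Omega$ be any circular domain. Every neighbourhood of a $*$-exponential contains a $*$-product of two $*$-exponentials which is not a limit of $*$-exponentials. In particular, $\exp_*(\So(\Omega))$ is nowhere dense in $\So^*(\Omega)$.
\end{proposition}

\begin{proof}
Let $f\in\So(\Omega)$. Let $K\subset D$ be an arbitrarily large compact set, invariant under conjugation, such that no component of $D\setminus K$ is relatively compact in $D$. Choose a closed disc $\Delta\subset D^+\setminus(\R\cup K)$ and an affine coordinate $\zeta$ in which $\Delta=\{|\zeta|\le2\}$. The vectors $V_1=i$ and $V_2=-\zeta i+\imath\zeta j+k$ have square $-1$, so
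\[
N=e^{\pi V_1/2}e^{\pi V_2/2}=V_1V_2,\qquad N^s=1,\qquad N_0=\zeta .
\]

No function $G=e^H$ with $H$ holomorphic can be uniformly close to $N$ on $\Delta$. Indeed, $e^{H_0}$ is a square root of $G^s$, so it would be uniformly close to $1$ or to $-1$. Then $e^{-H_0}G_0=\mu(H_v^s)$, where $\mu$ is the entire function $\mu(t)=\cos\sqrt t$, would be close to $\pm\zeta$. By Rouch\'e's theorem $\mu(H_v^s)+1$ would have a simple zero, whereas all zeroes of $\mu+1$ are double.

Runge's theorem applies to the union of $K$, $\Delta$ and the conjugate disc. After symmetrizing the approximants, it gives holomorphic stem functions $A,B$ on $D$ such that $(A,B)$ is as close as we wish to $(F,0)$ on $K$ and to $(\pi V_1/2,\pi V_2/2)$ on $\Delta$. The function with stem $e^Ae^B$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Clearly (3) implies (1), and (1) implies (2) because $(e^F)^s=e^{2F_0}$ and symmetrization is multiplicative. Assume (2) and write $g^s=e^{2h}$ with $h\in\So_\R(\Omega)$. The central factor $e^h$ can be absorbed in a $*$-exponential, so we may suppose $g^s\equiv1$.

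If $g_v^s\equiv0$, then $g_0\equiv\pm1$ and $g_v*g_v\equiv0$. So $g=\exp_*(g_v)$ or $g=\exp_*(\pi i)*\exp_*(-g_v)$.

Otherwise write $g_v=\alpha w$ as in Lemma~\ref{reduced}. Let $u_2$ be given by Proposition~\ref{anticommuting} and put $u_1=-g*u_2$. Both functions anticommute with $w$ and have symmetrization $1$. By~\eqref{comm} their stems are vectors, hence $u_1^{*2}=u_2^{*2}=-1$ and
\[
g=u_1*u_2=\exp_*\Bigl(\frac\pi2u_1\Bigr)*\exp_*\Bigl(\frac\pi2u_2\Bigr).
\]
The last two assertions follow from Propositions~\ref{scalar} and~\ref{nowheredense}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdFexp} A. Altavilla, C. de Fabritiis, $*$-exponential of slice-regular functions, Proc. Amer. Math. Soc. 147 (2019), 1173--1188.

\bibitem{AdF} A. Altavilla, C. de Fabritiis, $*$-logarithm for slice regular functions, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 34 (2023); arXiv:2106.04227.

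\bibitem{AMroots} A. Altavilla, S. Mongodi, Slice regular functions as covering maps and global $\star$-roots, J. Geom. Anal. 32 (2022); arXiv:2109.06920.

\bibitem{AMexp} A. Altavilla, S. Mongodi, The $*$-exponential as a covering map, Comput. Methods Funct. Theory 25 (2025), 801--829.

\bibitem{CSS} F. Colombo, I. Sabadini, D. C. Struppa, Entire Slice Regular Functions, SpringerBriefs in Mathematics, Springer, 2016.

\bibitem{GPV} G. Gentili, J. Prezelj, F. Vlacci, On a definition of logarithm of quaternionic functions, J. Noncommut. Geom. 17 (2023), 1099--1128.

\bibitem{GSS} G. Gentili, C. Stoppato, D. C. Struppa, Regular Functions of a Quaternionic Variable, Springer Monographs in Mathematics, Springer, 2013.

\bibitem{GP} R. Ghiloni, A. Perotti, Slice regular functions on real alternative algebras, Adv. Math. 226 (2011), 1662--1691.

\bibitem{KS} F. Kutzschebauch, L. Studer, Exponential factorizations of holomorphic maps, Bull. Lond. Math. Soc. 51 (2019); arXiv:1905.01650.

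\bibitem{Roy} H. L. Royden, Function algebras, Bull. Amer. Math. Soc. 69 (1963), 281--298.

\end{thebibliography}

\end{document}
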